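\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Irreducibility of the Kauffman polynomial of a prime link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a non-split alternating link is prime if and only if its two-variable Kauffman polynomial is irreducible, and that every non-trivial Montesinos knot has irreducible Kauffman polynomial. This proves, for these two classes, a conjecture that Jablan and Radovi\'c made for all prime knots and links. We also show that the unrestricted conjecture is false: the Kauffman polynomial of a prime link can have arbitrarily many factors.

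\smallskip
\noindent
\textbf{Mathematics Subject Classifications:} 57K14, 57K10, 05C31

\smallskip
\noindent
\textbf{Keywords:} alternating link, beta invariant, irreducible, Kauffman polynomial, Montesinos knot, prime link
\end{abstract}

\section{Introduction}

To each unoriented link diagram $D$, Kauffman~\cite{Kauffman} assigned a Laurent polynomial $\Lambda(D)\in\Z[a^{\pm1},z^{\pm1}]$. It is invariant under regular isotopy, equals $1$ on a circle without crossings, is multiplied by $a^{\pm1}$ when a curl of sign $\pm1$ is added, and satisfies
\begin{equation}\label{eq:skein}
\Lambda(D_+)+\Lambda(D_-)=z\bigl(\Lambda(D_0)+\Lambda(D_\infty)\bigr),
\end{equation}
where $D_+$ and $D_-$ differ at one crossing and $D_0$ and $D_\infty$ are the two smoothings of that crossing. The \emph{Kauffman polynomial} of an oriented link $L$ with a diagram $D$ of writhe $\operatorname{wr}(D)$ is $F(L;a,z):=a^{-\operatorname{wr}(D)}\Lambda(D)$. Monomials are units, so the factorisation of $F(L)$ does not depend on the orientation.

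The polynomial is multiplicative under connected sum:
\[F(L_1\# L_2)=F(L_1)\,F(L_2).\]
In 2011, Jablan and Radovi\'c~\cite[Conjecture~3]{JR} conjectured that, conversely, the Kauffman polynomial of a prime knot or link never factorises. They checked this for knots with up to 16 crossings, links with up to 12 crossings, rational knots and links with up to 19 crossings, and Montesinos knots and links with up to 18 crossings. Blackwell and Testa~\cite{BT} later observed the same behaviour among knots with up to 12 crossings. We know of no progress on the conjecture beyond these computations.

Our main result is that the conjecture holds for every alternating link.

\begin{theorem}\label{thm:alt}
Let $L$ be a non-split alternating link. Then $F(L;a,z)$ is irreducible in $\Z[a^{\pm1},z^{\pm1}]$ (or $\C[a^{\pm1},z^{\pm1}]$) if and only if $L$ is prime.
\end{theorem}

In fact the irreducible factors of $F(L)$ are exactly the Kauffman polynomials of the prime summands of $L$. The method also applies to non-alternating knots.

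\begin{theorem}\label{thm:mont}
Let $K$ be a non-trivial Montesinos knot. Then $F(K;a,z)$ is irreducible in $\Z[a^{\pm1},z^{\pm1}]$ and in $\C[a^{\pm1},z^{\pm1}]$.
\end{theorem}

For links, one potential factor has to be treated separately. This is the polynomial
\[\delta:=(a+a^{-1})z^{-1}-1\]
of the two-component unlink. In the alternating case a positivity argument excludes it. In general it does occur, and to arbitrarily high powers, so the hypothesis that $L$ is alternating cannot be dropped from Theorem~\ref{thm:alt}.

\begin{theorem}\label{thm:counter}
For every $m\geq1$ there is a prime link $L_m$ with $4m+1$ components such that $F(L_m;a,z)$ is the product of $\delta^m$ and a non-unit of $\Z[a^{\pm1},z^{\pm1}]$. The link $L_1$ has a diagram with $19$ crossings.
\end{theorem}

Thus the conjecture is false as stated. Its restriction to knots remains open, as $\delta$ never divides the polynomial of a knot.

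The strategy for Theorems~\ref{thm:alt} and~\ref{thm:mont} is due to Merino, de~Mier and Noy~\cite{MMN}, who proved that the Tutte polynomial of a connected matroid is irreducible. In geometric terms, the polynomial restricts to a monomial on a certain curve. This forces every factor through one point, and the non-vanishing of Crapo's beta invariant leaves room there for only one factor. Versions of this argument for polynomials with coefficients of both signs appear in~\cite{EGMNV,GJS}. For the Kauffman polynomial we use the lines $a=\pm i$, and the beta invariant enters through work of Thistlethwaite~\cite{Th1,Th2}. For Montesinos knots there is sometimes room for two factors, and we exclude the second by an integrality argument.

\begin{remark}
The other classical link polynomials behave differently, even on alternating knots. The Jones polynomial of $8_9$ is reducible, and the HOMFLYPT polynomial of $9_{12}$ is the product of those of $4_1$ and $5_2$; see~\cite{BT,JR}. The closest earlier theorem that we know of is that of Blackwell and Testa~\cite{BT}. They used~\cite{MMN} to give a sufficient condition for irreducibility of the HOMFLYPT polynomial of the links that Jaeger associated with plane graphs. For those links the HOMFLYPT polynomial is a substitution into a Tutte polynomial. In our setting the Tutte polynomial supplies only the outermost coefficients.
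\end{remark}

\section{Background and notation}

Throughout we write
\[u:=a+a^{-1},\]
so that $\delta=(u-z)/z$. The zeros of $u$ are $a=\pm i$, and $du/da=2$ at both.

\subsection{Links and diagrams}

We refer to~\cite{Lickorish} for standard knot theory. A link is \emph{prime} if it is non-split, is not the unknot, and every sphere meeting it transversally in two points bounds a ball that meets it in just an unknotted arc. A diagram is \emph{prime} if it is connected and every circle meeting it transversally in two points has no crossings on one of its sides. Menasco~\cite{Menasco} proved that a prime alternating diagram with at least two crossings represents a prime link.

The Kauffman polynomial of a split link is divisible by $\delta$. We also need two known evaluations; see~\cite[Chapter~16]{Lickorish} and~\cite{LM}.

\begin{lemma}\label{lem:eval}
For a link $L$ with $c$ components, the following hold.
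\begin{enumerate}
\item $F(L;\pm i,z)=(-1)^{c-1}$.
\item If $c=1$, then $F(L;a,-u)=1$.
\end{enumerate}
\end{lemma}

By the first part, the coefficients of $F(L)$ have no common prime divisor. Hence irreducibility over $\C$ implies irreducibility over $\Z$.

Let $T(\Gamma;x,y)$ denote the Tutte polynomial of a graph $\Gamma$. Its coefficients are non-negative. If $\Gamma$ has at least two edges, then the constant term is zero and the coefficients of $x$ and $y$ are equal. Their common value is the \emph{beta invariant} $\beta(\Gamma)$, which is positive when $\Gamma$ is non-separable~\cite{Crapo}. The two Tait graphs of a prime diagram are non-separable.

The next result is due to Thistlethwaite. The first part is from~\cite{Th1}, and the second is the alternating case of the formula for outermost coefficients in~\cite{Th2}.

\begin{theorem}\label{thm:Th}
Let $D$ be a connected alternating diagram with $n\geq1$ crossings, and write $\Lambda(D)=\sum_{r,s}c_{r,s}a^rz^s$.
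\begin{enumerate}
\item If $c_{r,s}\neq0$, then $|r|+s\leq n$.
\item For one of the Tait graphs $\Gamma$ of $D$,
\[\sum_{r}c_{r,n-r}\,x^r=T(\Gamma;x,0)\quad\text{and}\quad\sum_{r}c_{-r,n-r}\,y^r=T(\Gamma;0,y).\]
\end{enumerate}
\end{theorem}

\subsection{Tangles}

A \emph{tangle} is a diagram in a rectangle with two endpoints on the left and two on the right. It may have closed components. Tangles are multiplied by placing them side by side. Let $\A$ be the $\Z[a^{\pm1},z^{\pm1}]$-algebra spanned by tangles, modulo regular isotopy, the curl relation, relation~\eqref{eq:skein}, and the rule that a disjoint circle is a factor $\delta$. This is the two-strand Birman--Murakami--Wenzl algebra~\cite{BW,Morton}. It is free with basis $1,e,\sigma$, where $1$ consists of two horizontal arcs, $e$ consists of two vertical arcs, and $\sigma$ is the positive braid generator. It is commutative, and
\begin{equation}\label{eq:relations}
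\begin{gathered}
\sigma+\sigma^{-1}=z(1+e),\qquad \sigma e=a^{-1}e,\qquad e^2=\delta e,\\
\sigma^2=-1+z\sigma+za^{-1}e.
\end{gathered}
\end{equation}

The \emph{closure} of a tangle $S$ is formed by joining its two upper endpoints and its two lower endpoints. We write $N(S)$ for the value of $\Lambda$ on the closure, and put $M(S):=N(Se)$. Both maps extend linearly to $\A$, and $M$ is multiplicative. After substituting $z=q+q^{-1}$, the relations~\eqref{eq:relations} give two further algebra homomorphisms $\lambda,\bar\lambda\colon\A\to\Q(a,q)$. The four maps take the following values.
\[
\begin{array}{c|ccc}
 & 1 & e & \sigma\\ \hline
N & \delta & 1 & a\\
M & 1 & \delta & a^{-1}\\
\lambda & 1 & 0 & q\\
\bar\lambda & 1 & 0 & q^{-1}
\end{array}
\]
Rotating diagrams through a right angle in the plane gives a linear map $S\mapsto S^\circ$ of $\A$. It exchanges $1$ with $e$ and $\sigma$ with $\sigma^{-1}$, so $N(S^\circ)=M(S)$ and $M(S^\circ)=N(S)$.

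A \emph{horizontal twist} attaches a copy of $\sigma$ to the right of a tangle, and a \emph{vertical twist} attaches one below it. We call a tangle \emph{proper} if it is obtained from $\sigma$ by a non-empty sequence of twists, the last of which is vertical. These are the standard diagrams of the rational tangles with fraction strictly between $0$ and $1$. A \emph{Montesinos knot} is a knot represented by the closure of
\begin{equation}\label{eq:mont}
S_1S_2\cdots S_t\,\sigma^k,
\end{equation}
where $S_1,\dots,S_t$ are proper and $k\in\Z$. When $t\leq2$ it is trivial or a two-bridge knot, and two-bridge knots are prime and alternating.

\section{The factors of the Kauffman polynomial}

For a diagram $D$ of a link with $c$ components, put
\[\Phi(D):=z^{c-1}\Lambda(D).\]
We first describe $\Phi(D)$ near the two points $(a,z)=(\pm i,0)$. At each of them, $u$ and $z$ are local coordinates.

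\begin{lemma}\label{lem:initial}
Let $I$ be the ideal of $\Z[a^{\pm1}][z]$ generated by $u$ and $z$. For every diagram $D$ with $c$ components, $\Phi(D)$ lies in $\Z[a^{\pm1}][z]$, and for some integer $j$,
\[\Phi(D)\equiv\pm a^j(u-z)^{c-1}\pmod{I^c}.\]
\end{lemma}

\begin{proof}
We use induction on the number of crossings. If $D$ is descending, then $\Lambda(D)=a^j\delta^{c-1}$ and the claim holds. Any diagram can be made descending by crossing changes, so it is enough to show that these preserve the claim.

A smoothing $D'$ of a crossing has $c'\leq c+1$ components. By induction $\Phi(D')\in I^{c'-1}$, and so
\[z^c\Lambda(D')=z^{c+1-c'}\Phi(D')\in I^c.\]
Equation~\eqref{eq:skein} now gives $\Phi(D_+)+\Phi(D_-)\in I^c$, as required.
\end{proof}

In particular $z$ does not divide $\Phi(D)$. Factorising $F(L)$ in $\C[a^{\pm1},z^{\pm1}]$ is therefore the same as factorising $\Phi(D)$ in $\C[a^{\pm1}][z]$. From now on, \emph{degree} and \emph{leading coefficient} refer to the variable $z$.

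\begin{lemma}\label{lem:factor}
Let $D$ have $c$ components, and let $G=\sum_{j=0}^m g_j(a)z^j$ be a factor of $\Phi(D)$ in $\C[a^{\pm1}][z]$ of degree $m$. Let $\varepsilon\in\{i,-i\}$, and let $\mu$ be the order of vanishing of $G$ at $(\varepsilon,0)$. Then the following hold.
\begin{enumerate}
\item We have $\mu\leq c-1$. In the coordinates $u,z$, the lowest-order part of $G$ at $(\varepsilon,0)$ is a non-zero constant times $(u-z)^\mu$.
\item $G(\varepsilon,z)$ is a non-zero constant times $z^\mu$.
\item If $g_m(\varepsilon)\neq0$, then $m=\mu$, and each $g_j$ vanishes at $\varepsilon$ to order at least $m-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lowest-order parts multiply, so (1) follows from Lemma~\ref{lem:initial}. By Lemma~\ref{lem:eval}(1), $G(\varepsilon,z)$ divides $z^{c-1}$, so it is a monomial. By (1), its coefficient of $z^\mu$ is non-zero. This proves (2). If $g_m(\varepsilon)\neq0$, then (2) gives $m=\mu$, and the rest of (3) follows from the definition of $\mu$.
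\end{proof}

For knots this gives a criterion that involves only the two highest coefficients.

\begin{proposition}\label{prop:criterion}
Let $D$ be a knot diagram, and let $\Lambda(D)=\sum_{j=0}^d f_j(a)z^j$ have degree $d\geq1$. Then $\Lambda(D)$ is irreducible over $\C$ if either of the following holds.
\begin{enumerate}
\item The zero of $f_d$ at $a=i$ is simple.
\item We have $d\geq3$, $f_d=u^2\varphi$ and $f_{d-1}=u\psi$, where $\varphi,\psi\in\Z[a^{\pm1}]$, $\psi(i)\neq0$, and $\varphi(i)/\psi(i)$ is not an algebraic integer.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\Lambda(D)=GH$, where $G$ and $H$ are non-units of $\C[a^{\pm1}][z]$. A factor that does not involve $z$ divides the value of $\Lambda(D)$ at $z=-u$, so it is a unit by Lemma~\ref{lem:eval}(2). Hence $G$ and $H$ have positive degree. By Lemma~\ref{lem:factor} with $c=1$, both are non-zero constants on each of the lines $a=\pm i$. So in $G$ and $H$ the coefficient of every positive power of $z$ is divisible by $u$. Thus $u^2$ divides $f_d$, and condition~(1) fails.

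Now assume condition~(2). If $G$ and $H$ both had degree at least two, then $u^2$ would divide $f_{d-1}$, contrary to $\psi(i)\neq0$. We may therefore write
\[G=g_0+u\gamma z,\qquad g_0,\gamma\in\C[a^{\pm1}],\]
and scale the factors so that $g_0(i)=1$. Let $u\theta$ be the leading coefficient of $H$. The coefficient of $z^{d-2}$ in $H$ is divisible by $u$, because $d\geq3$. Comparing coefficients gives $\varphi=\gamma\theta$ and $\psi(i)=\theta(i)$. Hence $\varphi(i)/\psi(i)=\gamma(i)$.

Regard $G$ and $H$ as Laurent polynomials in two variables with complex coefficients. Their product has integer coefficients. By Gauss's lemma, the product of any coefficient of $G$ with any coefficient of $H$ lies in every valuation ring of $\C$, and so is an algebraic integer. The number $H(i,0)$ is a $\Z[i]$-linear combination of coefficients of $H$, and it is a power of $i$ by Lemma~\ref{lem:eval}(1). It follows that the coefficients of $G$ are algebraic integers. Since $a^2+1$ is monic, so are those of $\gamma$. Then $\gamma(i)$ is an algebraic integer, a contradiction.
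\end{proof}

\section{The leading coefficient}

We now determine the highest terms of $\Lambda$ for the two classes of diagrams that concern us. For alternating diagrams the answer is Thistlethwaite's~\cite{Th1}.

\begin{corollary}\label{cor:altlead}
Let $D$ be a prime alternating diagram with $n\geq2$ crossings and Tait graph $\Gamma$. Then $\Lambda(D)$ has degree $n-1$ and leading coefficient $\beta(\Gamma)u$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Th}, there are no terms of degree $n$ or more, and the coefficient of $z^{n-1}$ is $\beta(\Gamma)u+c_{0,n-1}$. This vanishes at $a=i$ by Lemma~\ref{lem:eval}(1), so $c_{0,n-1}=0$. Finally, $\beta(\Gamma)>0$ because $\Gamma$ is non-separable.
\end{proof}

For Montesinos knots we substitute $z=q+q^{-1}$ and expand in descending powers of $q$, with coefficients in $\Z[a^{\pm1}]$. We write $O(q^j)$ for a series with no power of $q$ higher than $q^j$. The substitution preserves the two highest coefficients:
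\[f_dz^d+f_{d-1}z^{d-1}+\cdots=f_dq^d+f_{d-1}q^{d-1}+O(q^{d-2}).\]

\begin{lemma}\label{lem:closure}
There are series
\[\omega=1-aq^{-1}+O(q^{-2})\quad\text{and}\quad\bar\omega=1-a^{-1}q^{-1}+O(q^{-2})\]
such that, for every $S\in\A$,
\[\delta N(S)=M(S)-\frac uz\bigl(\omega\lambda(S)+\bar\omega\bar\lambda(S)\bigr).\]
\end{lemma}

\begin{proof}
The identity holds for $S=e$. It holds for $S=1$ and $S=\sigma$ precisely when
\[\omega+\bar\omega=2-u/z\quad\text{and}\quad q\omega+q^{-1}\bar\omega=z-a.\]
These equations give $(q-q^{-1})\omega=q-a+O(q^{-1})$, and both expansions follow.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $S$ be a proper tangle with $n$ crossings. Then $M(S)=O(q^{n-1})$, $\lambda(S)=q^n+O(q^{n-1})$, and
\[\frac{\bar\lambda(S)}{\lambda(S)}=aq^{-1}\bigl(1-\kappa_Sq^{-1}+O(q^{-2})\bigr)\]
for some $\kappa_S\in\Z[a^{\pm1}]$ with $\kappa_S(i)\in\{i,2i\}$.
\end{lemma}

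\begin{proof}
Represent $x+ye+b\sigma\in\A$ by the triple $(x,y,b)$. By~\eqref{eq:relations}, a horizontal twist sends this triple to
\[\bigl(-b,\ a^{-1}(y+zb),\ x+zb\bigr).\]
A vertical twist sends $1$ to $a$, sends $e$ to $\sigma$, and sends $\sigma^{-1}$ to $e$. It therefore sends $\sigma$ to $za-e+z\sigma$, and the triple to
\[\bigl(a(x+zb),\ -b,\ y+zb\bigr).\]
Starting from $\sigma=(0,0,1)$, induction gives the following for a tangle with $l$ crossings built by twists. The entries $x,y,b$ are polynomials in $z$ of degree at most $l-1$, and $b$ is monic of degree $l-1$. The coefficients of $z^{l-1}$ in $(x,y)$ are $(0,0)$ if $l=1$, are $(0,a^{-1})$ if the last twist is horizontal, and are $(a,0)$ if it is vertical.

Now let $S=(x,y,b)$ arise from $(x_0,y_0,b_0)$ by a vertical twist. Then $M(S)=x+\delta y+a^{-1}b=O(q^{n-1})$. Moreover,
\[a^{-1}x-b=x_0-y_0=\xi q^{n-2}+O(q^{n-3}),\qquad \xi\in\{0,-a^{-1},a\},\]
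so $x=ab\bigl(1+\xi q^{-1}+O(q^{-2})\bigr)$. Hence
\begin{align*}
\lambda(S)&=x+qb=qb\bigl(1+aq^{-1}+O(q^{-2})\bigr),\\
\bar\lambda(S)&=x+q^{-1}b=ab\bigl(1+(\xi+a^{-1})q^{-1}+O(q^{-2})\bigr).
\end{align*}
The lemma follows with $\kappa_S=a-a^{-1}-\xi$, since $\xi(i)\in\{0,i\}$.
\end{proof}

\begin{proposition}\label{prop:montlead}
Let $D$ be a knot diagram that is the closure of a tangle of the form~\eqref{eq:mont} with $t\geq3$. Then $\Lambda(D)$ has degree at least three and satisfies one of the two conditions of Proposition~\ref{prop:criterion}.
\end{proposition}

\begin{proof}
Let $n\geq2t$ be the total number of crossings of $S_1,\dots,S_t$. The maps $M$, $\lambda$ and $\bar\lambda$ are multiplicative, and $-\delta=1+O(q^{-1})$. So Lemmas~\ref{lem:closure} and~\ref{lem:rational} give
\begin{multline}\label{eq:expansion}
\Lambda(D)=uq^{n+k-1}\bigl(1+\eta q^{-1}+O(q^{-2})\bigr)\\
\times\Bigl(1+a^tq^{-t-2k}\bigl(1-\kappa q^{-1}+O(q^{-2})\bigr)\Bigr)+O(q^{n-t}),
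\end{multline}
where $\eta\in\Z[a^{\pm1}]$ and
\[\kappa=\kappa_{S_1}+\dots+\kappa_{S_t}-(a-a^{-1}).\]
By Lemma~\ref{lem:rational}, $\kappa(i)=\tau i$ for an integer $\tau\geq t-2$.

Put $d=\max\{n+k-1,\ n-t-k-1\}$. Then
\[d\geq n-t/2-1>n-t\geq3,\]
so the last term of~\eqref{eq:expansion} does not affect the coefficient of $q^d$. Thus $\Lambda(D)$ has degree $d$. If $t+2k\neq0$, its leading coefficient $f_d$ is $u$ or $a^tu$, and condition~(1) holds. If $t+2k=0$, then $t$ is even and $f_d=u(1+a^t)$. Condition~(1) again holds when $4$ divides $t$.

There remains the case in which $t+2k=0$ and $t\equiv2\pmod4$. Here $t\geq6$, so $n-t\leq d-2$, and~\eqref{eq:expansion} also determines $f_{d-1}$. We obtain $f_d=u^2\varphi$ and $f_{d-1}=u\psi$ with
\[\varphi=\frac{1+a^t}{u}\quad\text{and}\quad\psi=\eta(1+a^t)-a^t\kappa.\]
Now $\varphi(i)=ti^{t-1}/2=ti/2$ and $\psi(i)=\tau i$. Therefore
\[0<\frac{\varphi(i)}{\psi(i)}=\frac{t}{2\tau}\leq\frac{t}{2t-4}<1.\]
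A rational number in this range is not an algebraic integer, so condition~(2) holds.
\end{proof}

\section{Irreducibility of $F(L)$}

For alternating knots, irreducibility is already a consequence of Proposition~\ref{prop:criterion} and Corollary~\ref{cor:altlead}. For links we must also consider factors whose leading coefficient is not divisible by $u$.

\begin{proposition}\label{prop:primediagram}
Let $D$ be a prime alternating diagram with $n\geq2$ crossings. Then $\Lambda(D)$ is irreducible in $\C[a^{\pm1},z^{\pm1}]$.
\end{proposition}

\begin{proof}
Let $D$ have $c$ components, and let $\Gamma$ be as in Theorem~\ref{thm:Th}. By Corollary~\ref{cor:altlead}, $\Phi(D)$ has degree $n+c-2\geq1$ and leading coefficient $\beta(\Gamma)u$. Suppose that $\Phi(D)=GH$, where $G$ and $H$ are non-units of $\C[a^{\pm1}][z]$. Each of $i$ and $-i$ is a zero of exactly one of their two leading coefficients.

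Suppose first that each leading coefficient has one of these zeros. Then each is non-zero at one of $\pm i$, so $G$ and $H$ have degree at most $c-1$ by Lemma~\ref{lem:factor}. This gives $n\leq c$. On the other hand $n\geq2(c-1)$, because $D$ is connected and any two components cross an even number of times. Hence $n=c=2$, both factors have degree one, and $D$ is the usual diagram of the Hopf link. But then $\Phi(D)=uz^2+z-u$, whose discriminant $4a^2+9+4a^{-2}$ is not a square in $\C[a^{\pm1}]$. This is a contradiction.

So one of the leading coefficients is a unit, and we may take
\[G=z^m+g_{m-1}z^{m-1}+\dots+g_0,\qquad m\geq1.\]
By Lemma~\ref{lem:factor}(3), applied at both $i$ and $-i$, each $g_j$ is divisible by $u^{m-j}$.

We next bound the powers of $a$ in $g_j$. For a non-zero polynomial $P$, let $E_\pm(P)$ be the maximum of $s\pm r$ over all monomials $a^rz^s$ of $P$, minus the same maximum taken over the monomials of highest degree. Both $E_+$ and $E_-$ are non-negative and are additive over products. Theorem~\ref{thm:Th}(1) and Corollary~\ref{cor:altlead} show that $E_\pm(\Phi(D))=0$. Hence $E_\pm(G)=0$, which says that every power $a^r$ in $g_j$ has $|r|\leq m-j$.

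It follows that $g_j$ is a constant multiple of $u^{m-j}$. Thus $G$ is homogeneous in $u$ and $z$, so it equals its lowest-order part at $(i,0)$. By Lemma~\ref{lem:factor}(1), $G=(z-u)^m$.

In particular $z-u$ divides $\Lambda(D)$. Keep only the monomials $a^rz^s$ with $r+s$ maximal. By Theorem~\ref{thm:Th}, we find that $z-a$ divides $z^nT(\Gamma;a/z,0)$, so $T(\Gamma;1,0)=0$. This is impossible, since $T(\Gamma;1,0)\geq\beta(\Gamma)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Choose a reduced alternating diagram of $L$. It is connected, and so it is a connected sum of $k\geq0$ prime alternating diagrams $D_1,\dots,D_k$, each with at least two crossings. By Menasco's theorem each $D_j$ represents a prime link, so $L$ is prime exactly when $k=1$. Up to a unit,
\[F(L)=\Lambda(D_1)\cdots\Lambda(D_k).\]
By Proposition~\ref{prop:primediagram} every factor on the right is irreducible over $\C$, and hence over $\Z$. So $F(L)$ is irreducible exactly when $k=1$.
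\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mont}]
Represent $K$ by the closure of a tangle of the form~\eqref{eq:mont}. If $t\leq2$, then $K$ is prime and alternating, and Theorem~\ref{thm:alt} applies. If $t\geq3$, the result follows from Propositions~\ref{prop:montlead} and~\ref{prop:criterion}.
\end{proof}

The proof of Theorem~\ref{thm:alt} also gives the following.

\begin{corollary}
The Kauffman polynomial of a non-split alternating link determines the number of its prime summands and, up to units, their Kauffman polynomials.
\end{corollary}

\section{Prime links for which $F(L)$ is reducible}

In this section we construct a tangle whose class in $\A$ is divisible by $\delta$. Its closure is a satellite of the Hopf link. Eliahou, Kauffman and Thistlethwaite~\cite{EKT} used satellites of this type to obtain links with the Jones polynomial of an unlink.

We use tangles with three and four horizontal strands, subject to the same relations as before. Let $\sigma_j$ and $e_j$ denote $\sigma$ and $e$ placed on strands $j$ and $j+1$, and let $\A$ act on the first two strands. Let $\tr$ be the operation of closing the last strand. It commutes with multiplication, on either side, by tangles on the other strands. On three strands, $\tr(1)=\delta$, $\tr(\sigma_2)=a$ and $\tr(e_2)=1$. Define
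\[X:=\sigma_2\sigma_1^2\sigma_2,\qquad v:=\tr(X),\qquad h:=\tr\bigl(\tr(X\sigma_3X\sigma_3)\bigr),\]
and
\[Z:=(h\sigma^{-1})^\circ\,v^2.\]
The tangle $v$ consists of two horizontal arcs and an unknotted ring around them. The tangle $h$ has two such rings, linked once with each other, and deleting either ring from $h$ leaves $v$. The diagram $Z$ has $10+1+8=19$ crossings.

Let $\A_0$ be the algebra over $\Q(a)$ obtained from $\A$ by setting $z=a+a^{-1}$, so that $\delta=0$. On $\A_0$ we use $\lambda$ with $q=a$. Put
\[p:=(\sigma-a^{-1})^2=(a-a^{-1})(\sigma-a^{-1})+za^{-1}e.\]
From~\eqref{eq:relations} we get $\sigma p=ap$ and $ep=e^2=0$. Consequently, for every $S\in\A_0$,
\begin{equation}\label{eq:p}
Sp=\lambda(S)p.
\end{equation}
The second expression for $p$ also gives
\begin{equation}\label{eq:pvalues}
N(p)=a^2+a^{-2},\qquad\lambda(p^\circ)=2,\qquad\lambda(e^\circ)=1.
\end{equation}
Finally, if $g$ is a Laurent polynomial over $\Q(a)$ with $g(a^{-1})=0$, then
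\begin{equation}\label{eq:interp}
g(\sigma)=\frac{g(a)}{(a-a^{-1})^2}\,p+\frac{z\,g'(a^{-1})}{1-a^2}\,e.
\end{equation}
To see this, write $e=(\sigma+\sigma^{-1}-z)/z$. As Laurent polynomials in $\sigma$, the two sides agree at $a$ and agree to first order at $a^{-1}$, while $(\sigma-a)(\sigma-a^{-1})^2=0$ in $\A_0$.

\begin{lemma}\label{lem:vh}
In $\A_0$,
\[v=z^2(p+2e)\quad\text{and}\quad h\sigma^{-1}=az^2(a^4-a^{-4})(p-2e).\]
\end{lemma}

\begin{proof}
We use the braid relations and the isotopy $\sigma_2e_1\sigma_2=\sigma_1^{-1}e_2\sigma_1^{-1}$. The full twists on three and four strands are $\sigma_1^2X$ and $\sigma_1^2X\sigma_3X\sigma_3$. Hence $X$ commutes with $\sigma_1$, and pulling a cap through a full twist gives
\begin{equation}\label{eq:caps}
Xe_2=a^{-2}\sigma_1^{-2}e_2\quad\text{and}\quad X\sigma_3X\sigma_3e_3=a^{-2}e_3.
\end{equation}

Expanding $\sigma_1^2$ by~\eqref{eq:relations} yields
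\begin{equation}\label{eq:X}
X=-\sigma_2^2+z\sigma_1\sigma_2\sigma_1+za^{-1}\sigma_1^{-1}e_2\sigma_1^{-1}.
\end{equation}
Since $\tr(\sigma_2^2)=-\delta+za+za^{-1}=z^2$, we obtain
\[v=-z^2+za\sigma^2+za^{-1}\sigma^{-2}.\]
As a Laurent polynomial in $\sigma$, this has value $z^2(a-a^{-1})^2$ at $a$. At $a^{-1}$ it has value $0$ and derivative $2z(1-a^2)$. So~\eqref{eq:interp} gives $v=z^2(p+2e)$, and hence
\begin{equation}\label{eq:vsquared}
v^2=z^2(a^4-2+a^{-4})\,p.
\end{equation}

Next we compute $w:=\tr(X^2)$. Using $\sigma_2=-\sigma_2^{-1}+z+ze_2$ and~\eqref{eq:caps}, we have
\[\tr(Xe_2)=a^{-2}\sigma^{-2}\quad\text{and}\quad\tr(X\sigma_2)=-a\sigma^2+zv+za^{-2}\sigma^{-2}.\]
Substitute~\eqref{eq:X} for the second factor of $X^2$, and expand $\sigma_2^2$. This gives
\begin{align*}
w&=v+z(\sigma^2-1)\tr(X\sigma_2)+za^{-1}(\sigma^{-2}-1)\tr(Xe_2)\\
&=\bigl(1+z^2(\sigma^2-1)\bigr)v-z(\sigma^2-1)g(\sigma),
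\end{align*}
where $g(\sigma)=a\sigma^2-za^{-2}\sigma^{-2}+a^{-3}\sigma^{-4}$. Here
\[g(a^{-1})=0,\qquad g'(a^{-1})=4-2a^2,\qquad g(a)=a^{-7}(a^4-1)(a^6+a^2-1).\]
Recall that $\sigma$ multiplies $p$ by $a$ and $e$ by $a^{-1}$. Together with~\eqref{eq:interp}, this shows that
\begin{align*}
\bigl(1+z^2(\sigma^2-1)\bigr)v&=z^2\bigl((a^4+a^2-a^{-2})p+2(a^{-4}+a^{-2}-a^2)e\bigr),\\
z(\sigma^2-1)g(\sigma)&=z^2\bigl((a^2+a^{-2}-a^{-4})p+2(2a^{-2}-1)e\bigr).
\end{align*}
Therefore
\begin{equation}\label{eq:w}
w=z^2\bigl((a^4-2a^{-2}+a^{-4})p+2(a^{-4}-a^{-2}+1-a^2)e\bigr).
\end{equation}

To find $h$, replace the last $\sigma_3$ in its definition by $-\sigma_3^{-1}+z+ze_3$. In the first term the two rings are unlinked, and it contributes $-v^2$. The second term contributes $zaw$. By~\eqref{eq:caps}, the third contributes $za^{-1}\delta=0$. Hence, by~\eqref{eq:vsquared} and~\eqref{eq:w},
\[h=(1+a^2)w-v^2=z^2(a^4-a^{-4})(a^2p-2e).\]
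Multiplying by $\sigma^{-1}$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:zero}
The class of $Z$ lies in $\delta\A$.
\end{corollary}

\begin{proof}
By~\eqref{eq:p} and~\eqref{eq:vsquared}, in $\A_0$ we have $Z=\lambda\bigl((h\sigma^{-1})^\circ\bigr)v^2$. This is zero by Lemma~\ref{lem:vh}, because~\eqref{eq:pvalues} gives $\lambda\bigl((p-2e)^\circ\bigr)=0$. So the three coordinates of $Z$ in $\A$ vanish at $z=u$, and are divisible by $u-z=z\delta$.
\end{proof}

To prove primeness we use a sublink on which this cancellation does not take place.

\begin{lemma}\label{lem:J}
Let $J$ be the closure of $(v\sigma^{-1})^\circ v$, and let $J'$ be the closure of $(v\sigma^{-1})^\circ$. Then $\delta$ divides $F(J')$ but does not divide $F(J)$. In particular, $J$ is non-split and does not have $J'$ as a connected summand.
\end{lemma}

\begin{proof}
Work in $\A_0$ and put $S=(v\sigma^{-1})^\circ$. By Lemma~\ref{lem:vh}, $v\sigma^{-1}=z^2(a^{-1}p+2ae)$. As $M(p)=M(e)=0$, we have $N(S)=M(v\sigma^{-1})=0$, which proves the claim for $J'$.

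By~\eqref{eq:pvalues}, $\lambda(S)=2z^3$ and $M(S)=N(v\sigma^{-1})=z^2(3a+a^{-3})$. So by~\eqref{eq:p},
\begin{align*}
N(Sv)&=z^2\bigl(\lambda(S)N(p)+2M(S)\bigr)\\
&=2z^5(a^2+a^{-2})+2z^4(3a+a^{-3}).
\end{align*}
This takes the value $256$ at $a=1$, so it is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $L_m$ be the closure of $Z^m\sigma^{1-m}$. Its components include $2m$ rings coming from the copies of $h$, which we say have \emph{type one}, and $2m$ rings coming from the copies of $v^2$, which have \emph{type two}. Deleting all rings turns $Z$ into $\sigma$. So there is just one further component $K$, which is the closure of $\sigma$. Thus $L_m$ has $4m+1$ components, all unknotted.

By Corollary~\ref{cor:zero}, $\delta^m$ divides $F(L_m)$. For the given diagram $D$ of $L_m$, Lemma~\ref{lem:initial} shows that $\Phi(D)/(u-z)^m$ vanishes at $(i,0)$ and is not divisible by $z$. Hence $F(L_m)/\delta^m$ is not a unit.

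It remains to show that $L_m$ is prime. A ring of type two slides past a crossing $\sigma^{\pm1}$ of the two strands it encircles. It follows that $K$ together with any one ring of each type forms a copy of $J$, and that $K$ together with a ring of type one forms a copy of $J'$. Since $J$ is non-split by Lemma~\ref{lem:J}, so is $L_m$.

Let $\Sigma$ be a sphere meeting $L_m$ transversally in two points, which necessarily lie on one component $C$. As $C$ is unknotted, it is enough to show that all the other components lie on the same side of $\Sigma$.

Suppose that $C$ is a ring. There are at least two rings of each type, so every other ring belongs to a copy of $J$ that avoids $C$. It therefore lies on the same side of $\Sigma$ as $K$.

Suppose that $C=K$. If there were rings on both sides of $\Sigma$, then some ring of type one and some ring of type two would lie on opposite sides. The sphere $\Sigma$ would then exhibit $J'$ as a connected summand of $J$, contrary to Lemma~\ref{lem:J}. Hence $L_m$ is prime.
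\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
Joan~S. Birman and Hans Wenzl, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. \textbf{313} (1989), 249--273.

\bibitem{BT}
Douglas Blackwell and Damiano Testa, \emph{Factors of HOMFLY polynomials}, arXiv:2006.14311, 2020.

\bibitem{Crapo}
Henry~H. Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory \textbf{2} (1967), 406--417.

\bibitem{EKT}
Shalom Eliahou, Louis~H. Kauffman, and Morwen~B. Thistlethwaite, \emph{Infinite families of links with trivial Jones polynomial}, Topology \textbf{42} (2003), 155--169.

\bibitem{EGMNV}
Joanna~A. Ellis-Monaghan, Andrew~J. Goodall, Iain Moffatt, Steven Noble, and Llu\'{\i}s Vena, \emph{Irreducibility of the Tutte polynomial of an embedded graph}, arXiv:2212.10920, 2022.

\bibitem{GJS}
Andrew Goodall, Florent Jouve, and Jean-S\'ebastien Sereni, \emph{On the irreducibility and monodromy of Tutte polynomials}, arXiv:2510.05658, 2025.

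\bibitem{JR}
Slavik Jablan and Ljiljana Radovi\'c, \emph{Knot polynomials: myths and reality}, arXiv:1107.1877, 2011.

\bibitem{Kauffman}
Louis~H. Kauffman, \emph{An invariant of regular isotopy}, Trans. Amer. Math. Soc. \textbf{318} (1990), 417--471.

\bibitem{Lickorish}
W.~B.~Raymond Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics, vol.~175, Springer-Verlag, New York, 1997.

\bibitem{LM}
W.~B.~Raymond Lickorish and Kenneth~C. Millett, \emph{An evaluation of the $F$-polynomial of a link}, Differential topology (Siegen, 1987), Lecture Notes in Math., vol.~1350, Springer, Berlin, 1988, pp.~104--108.

\bibitem{Menasco}
William Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{MMN}
Criel Merino, Anna de~Mier, and Marc Noy, \emph{Irreducibility of the Tutte polynomial of a connected matroid}, J. Combin. Theory Ser. B \textbf{83} (2001), 298--304.

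\bibitem{Morton}
Hugh~R. Morton, \emph{A basis for the Birman--Wenzl algebra}, arXiv:1012.3116, 2010.

\bibitem{Th1}
Morwen~B. Thistlethwaite, \emph{Kauffman's polynomial and alternating links}, Topology \textbf{27} (1988), 311--318.

\bibitem{Th2}
Morwen~B. Thistlethwaite, \emph{On the Kauffman polynomial of an adequate link}, Invent. Math. \textbf{93} (1988), 285--296.

\end{thebibliography}

\end{document}
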